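\documentclass[oneside,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\p}{\partial}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\st}{\mathsf t}
\newcommand{\se}{\mathsf e}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sq}{\mathsf q}
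\newcommand{\bg}{\mathsf b}
\newcommand{\ccf}{C_{\rm c}^\infty}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Quantum electrodynamics in the field of point nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quantum electrodynamics in the Furry picture is renormalizable to all orders for finitely many fixed point nuclei with $Z\alpha<1$, with the interaction acting also at the nuclei. The only counterterms needed there are a point source for the photon field and a phase. If the Ward identities hold away from the nuclei, they can be maintained everywhere, and the nuclear charges are then the only new parameters. We also show that the theory is the limit of QED with extended nuclei as their radius tends to zero. The proofs combine a weighted estimate for the Dirac--Coulomb operator with a multiscale Epstein--Glaser induction in which positivity of the energy takes the place of wavefront set conditions.
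\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
Radiative corrections in heavy atoms are computed in the Furry picture \cite{Furry}. The Coulomb field of the nucleus is kept in the Dirac equation, so that $\kappa=Z\alpha$ is treated exactly, and only the coupling to the radiation field is expanded in a power series; see \cite{MPS} for a review. The method rests on the expectation that a point nucleus creates no divergences beyond those of ordinary QED and a renormalization of its own charge. This has been checked at low orders, beginning with Uehling \cite{Uehling} and Wichmann--Kroll \cite{WK}; see \cite{LAD} for a recent discussion of counterterms in background fields. For extended nuclei, charge renormalization is also understood in models without photons \cite{HS,GLS}.

For smooth external potentials there is a theory to all orders. Dosch and M\"uller \cite{DM} adapted the construction of Epstein and Glaser \cite{EG} to static fields, and the microlocal methods of Brunetti--Fredenhagen \cite{BF} and Hollands--Wald \cite{HW} give a renormalization which depends locally on the potential \cite{Marecki,Zahn1,Zahn2}. For a Coulomb potential with $|\kappa|<\frac12$, possibly with a time-dependent smooth part, Baskin, Wrochna and Wunsch \cite{BWW} proved that the \emph{in} and \emph{out} vacua are Hadamard away from the nucleus and that relative charge densities are locally integrable. They deduced that the perturbative series exists as long as the interaction is switched off near the nucleus. Two questions remain.
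\begin{enumerate}
\item Can the interaction be switched on at the nucleus? The wave functions are unbounded there and the propagator is subject to diffraction \cite{BW}. Even the first term of the series is problematic, since Uehling's charge density grows like $r^{-3}$.
\item If so, does the nucleus bring new parameters into the theory, and is the result a limit of theories with smooth potentials?
\end{enumerate}

\subsection{Main results}
We answer these questions for any number of fixed nuclei in the whole subcritical range. Let $\cZ\subset\rr^3$ be finite and let
\begin{equation}\label{eq:H}
H=-i\sum_{l=1}^3\al^l\p_l+m\beta-\sum_{z\in\cZ}\frac{\kappa_z}{|\bar x-z|}+V_\infty(\bar x),\qquad \kappa:=\max_z|\kappa_z|<1,
\end{equation}
where $\al^l,\beta$ are the Dirac matrices, $m\in\rr$, and $V_\infty$ is real, smooth and bounded. We use the distinguished self-adjoint realization of $H$ in $L^2(\rr^3;\cc^4)$. Points of $M=\rr^{1,3}$ are written $x=(t,\bar x)$, the distance from $\bar x$ to $\cZ$ is $r(x)$, and $M^\circ=\{r>0\}$.

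Let $\psi$ be the quantized solution of $i\p_t\psi=H\psi$ in the vacuum with density matrix $\one_{(-\infty,0]}(H)$, and let $a_\nu$ be the free photon field in Feynman gauge. Adjoints and unitarity refer to the Gupta--Bleuler form. With $\al^0=\one$, the current and the interaction are
\[
j^\nu=\psi^*\al^\nu\psi,\qquad \cL=j^\nu a_\nu .
\]
The object to be constructed is the formal power series
\[
S(g)=\sum_{n\ge0}\frac{i^n}{n!}\,T(\cL,\dots,\cL)(g^{\otimes n}),
\]
where $T$ denotes time-ordered products and the real test function $g$ is the coupling constant with a spacetime cutoff.

A \emph{bulk prescription} is a choice of renormalization at coinciding points in $M^\circ$. Besides the usual axioms, we require that dimensional analysis hold up to logarithms on balls which are small compared with their distance from the nuclei. A \emph{system of time-ordered products on $M$} has to obey the axioms and a corresponding bound everywhere; see Definition \ref{def:T}. The first theorem answers question (1).

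\begin{theorem}\label{thm1}
Let $H$ be as in \eqref{eq:H}. Bulk prescriptions exist, and each locally covariant renormalization of the theory in smooth potentials defines one. Every bulk prescription extends to a system of time-ordered products on $M$. Thus $S(g)$ is defined for all $g\in\ccf(\rr^{1,3})$ as a formal series of operators on a dense invariant domain in Fock space. It is unitary, causal and covariant under time translations.

If two extensions agree below order $n$, the terms of order $n$ in $S(g)$ differ by
\begin{equation}\label{eq:amb}
i\sum_{z\in\cZ}\int\big(q_z^\nu\,g^n a_\nu+c_z\,g^n+c_z^l\,\p_l(g^n)\big)(t,z)\,dt
\end{equation}
with real constants $q_z^\nu,c_z,c_z^l$.
\end{theorem}

In particular the nuclei require no counterterm containing the electron field, at any order and for any $Z\le137$. Bogoliubov's formula and the argument of \cite[\S8]{BF}, which uses only causality, now give the following.

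\begin{corollary}
The interacting Dirac field, photon field and current are formal series of operator-valued distributions on all of $\rr^{1,3}$. Up to conjugation, the algebra that they generate in a double cone is the same for all $g$ equal to a given constant near that cone. The cone may contain nuclei.
\end{corollary}

We turn to question (2). A prescription is called \emph{gauge invariant} if it satisfies the Ward identities; see \S\ref{ss:ward}.

\begin{theorem}\label{thm2}
Every gauge invariant bulk prescription has a gauge invariant extension to $M$. For such extensions, $S(g)$ is determined up to a phase by one real number per nucleus, namely the point charge in the first order term $T(j^0)$. These numbers can be chosen freely.
\end{theorem}

Now let $\varrho\in\ccf(\rr^3)$ be non-negative, radial, supported in the unit ball and of integral one, and put $\varrho_R=R^{-3}\varrho(\cdot/R)$. Let $H_R$ be obtained from $H$ by spreading each nucleus with the density $\varrho_R$. Its potential is smooth, so a locally covariant renormalization defines an $S$-matrix $S_R(F)$ for interactions $F$ supported anywhere in $M$.

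\begin{theorem}\label{thm3}
Suppose that $0$ is not an eigenvalue of $H$. Fix a locally covariant renormalization and an extension $S$ of its bulk prescription. There are real numbers $q^\nu_{z,n,R}$, each bounded by a power of $|\log R|$, and real formal series $\phi_R(g)$ such that
\[
e^{i\phi_R(g)}\,S_R\Big(g\cL+\sum_{z\in\cZ}\sum_{n\ge1}q^\nu_{z,n,R}\,\varrho_R(\bar x-z)\,g^na_\nu\Big)\longrightarrow S(g)\qquad(R\to0).
\]
The convergence is order by order, in vacuum expectation values with any number of smeared free fields on either side. If the renormalization and the extension are gauge invariant, only the terms with $n=1$, $\nu=0$ are needed. These amount to an adjustment of the nuclear charges.
\end{theorem}

The first part of Theorem \ref{thm1} is proved in full, including the existence of a bulk prescription. Local covariance and the Ward identities off the nuclei are properties of the theory in smooth potentials, and we take them as input where they are assumed. For the former see \cite{HW,Zahn1,Frob}. For the latter see \cite{DF} (no external field) and \cite{Zahn2} (Dirac fields in smooth external fields). Unlike \cite{BWW}, we treat only static potentials exactly. A time-dependent smooth potential can be included as a perturbation $A_\nu j^\nu$.

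\subsection{Method of proof, structure of paper}
The proof does not describe the singularities of propagators at the nuclei. It has two ingredients.

The first is that wave functions of bounded energy are $O(r^{\gamma-1})$ for some $\gamma>0$. In power counting on the worldline of a nucleus, an external electron line therefore has dimension at least $\frac12+\gamma$ and an external photon line has dimension $1$. A counterterm on a line has dimension at most $1$. Since electron lines come in pairs, only \eqref{eq:amb} is left. This counting is known heuristically from the study of Wilson lines, where the dimension is $\frac12+\sqrt{1-\kappa^2}$ \cite{ACKMR}.

The second ingredient makes the counting rigorous in Lorentzian signature. Suppose two groups of vertices are joined by two-point functions. All of these carry time frequencies of the same sign, while each group is invariant under time translations. Hence each frequency is controlled by the test function. This is the mechanism of ``Theorem 0'' in \cite{EG}. We make it quantitative, at every scale and in weighted norms, and it is insensitive to the direction in which singularities leave a nucleus. The causal recursion is that of \cite{EG,BF}, and the dyadic extension of distributions is in the spirit of \cite{BF,Dang}. For other recent work near timelike boundaries see \cite{CS,RS}.

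Section \ref{sec2} contains the one-particle estimates and the Wick calculus. Section \ref{sec3} constructs the time-ordered products. Section \ref{sec4} proves Theorems \ref{thm2} and \ref{thm3}. Appendix \ref{app} provides bulk prescriptions.

\section{Weighted estimates and Wick calculus}\label{sec2}

\subsection{The Dirac--Coulomb operator}
Put $U_0=|\cdot|^{-1}$, $U_R=\varrho_R*U_0$ and $H_0=H$. By Newton's theorem $0\le U_R\le U_0$, with $U_R=U_0$ for $|\bar x|\ge R$. Moreover $|\p^\alpha U_R|\le C_\alpha(|\bar x|+R)^{-1-|\alpha|}$. In this section $H$ stands for any $H_R$ with $0\le R\le R_0$, where $R_0$ is small. \emph{All constants are uniform in $R$ and in time, and locally uniform in space.}

The operator $H$ is self-adjoint on $\{u\in H^{1/2}:Hu\in L^2\}$ \cite{Nenciu2,ELS}. This domain is preserved by smooth bounded functions $h$ with bounded gradient. Hence, for solutions $u,v$ of the Dirac equation with values in $\Dom H$,
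\begin{equation}\label{eq:cons}
\frac{d}{dt}\langle u,hv\rangle=\langle u,(\p_\nu h)\al^\nu v\rangle .
\end{equation}
The usual energy argument shows that $e^{-itH}$ propagates supports with speed at most one.

We fix exponents and weights
\[
0<\gamma<\gamma'<\min(\tfrac12,1-\kappa),\qquad \vartheta_\mu=\min(1,r/\mu),\qquad \ell_\mu=1+|\log\mu| .
\]
The first estimate below is a weighted form of the inequality used by Nenciu \cite{Nenciu1}.

\begin{lemma}\label{lem:one}
For $0<\mu\le1$, and whenever the right-hand sides are finite,
\begin{align}
\|\vartheta_\mu^{-1/2-\gamma'}u\|&\le C\|(1+\mu|H|)u\|,\label{eq:hardy}\\
\mu^{|\alpha|}|\p^\alpha u(\bar x)|&\le C_\alpha\,\mu^{-3/2}\,\vartheta_\mu(\bar x)^{\gamma'-1-|\alpha|}\,\|(1+\mu|H|)^{|\alpha|+3}u\| .\label{eq:point}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $\mu$ is small and work near one nucleus, placed at $0$. Let $v=\chi(\bar x/\mu)u$, where $\chi\in\ccf$ equals $1$ on the unit ball, and let $f=(-i\al\cdot\nabla-\kappa_zU_R)v$. Then $\|f\|\le C\mu^{-1}\|(1+\mu|H|)u\|$.

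In polar coordinates $-i\al\cdot\nabla=-i\al_r(\p_r+r^{-1}-r^{-1}\sK)$. Here $\al_r=\al\cdot\bar x/r$ is unitary and $\sK$ is self-adjoint on $L^2(\mathbb S^2;\cc^4)$ with spectrum $\mathbb Z\setminus\{0\}$ (see e.g.\ \cite[\S2.2]{BW}, where it is written $\beta K$). With $s=\log r$ and $w=rv$ we get
\[
(\p_s-\sK)w=i\al_r\big(\kappa_z\,rU_R\,w+r^2f\big).
\]
We have $\|e^{-\epsilon s}w\|_{L^2(ds\,d\theta)}=\|r^{-1/2-\epsilon}v\|$. Since $v\in H^{1/2}$, Kato's inequality gives $w\in L^2(ds\,d\theta)$.

On the eigenspace $\sK=k$, the inverse of $\p_s-\sK$ is convolution with $\pm e^{-|k||s|}$ restricted to a half-line. So for $0\le\epsilon<1$ it has norm at most $(1-\epsilon)^{-1}$ on $e^{\epsilon s}L^2$. As $|\kappa_zrU_R|\le\kappa<1-\gamma'$, the Neumann series for $w$ converges both in $L^2$ and in $e^{\gamma's}L^2$. Therefore
\[
\|r^{-1/2-\gamma'}v\|\le C\|r^{1/2-\gamma'}f\|\le C\mu^{1/2-\gamma'}\|f\|,
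\]
which proves \eqref{eq:hardy}.

Let $\rho=\mu\vartheta_\mu(\bar x)$ and let $\BB$ be the ball of radius $\rho/2$ about $\bar x$. After rescaling $\BB$ to unit size, $\rho H$ is elliptic with uniformly smooth coefficients. Interior estimates give
\[
\rho^{|\alpha|}|\p^\alpha u(\bar x)|\le C\rho^{-3/2}\sum_{k\le|\alpha|+2}\rho^k\|H^ku\|_{L^2(\BB)} .
\]
Applying \eqref{eq:hardy} to each $H^ku$ yields \eqref{eq:point}.
\end{proof}

Let $V,V_R$ be the potentials of $H_0,H_R$. Near the nuclei $|V_R-V|\le R^{2\gamma'}r^{-1-2\gamma'}$, and elsewhere the difference vanishes. The resolvent identity, in the sense of forms on $H^{1/2}$, and \eqref{eq:hardy} give $\|(H_R-i)^{-1}-(H_0-i)^{-1}\|\le CR^{2\gamma'}$. Consequently, if $0$ is not an eigenvalue of $H_0$, then
\begin{equation}\label{eq:strong}
F(H_R)\to F(H_0)\ \text{ strongly, for all bounded $F$ continuous on }\rr\setminus\{0\}.
\end{equation}

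\subsection{Free fields}
Let $\cH$ be the Fock space of electrons, positrons and photons, with vacuum $\Omega$. The one-particle energy $\se\ge0$ is $|H|$ for the first two and $|\nabla|$ for photons. Its second quantization is denoted by $\sE$. Let $\cH_\infty$ be the space of vectors with finitely many particles which lie in the domains of all powers of $\sE$.

Each of the twelve components $\Phi\in\{\psi_\sigma,\psi_\sigma^*,a_\nu\}$ is a sum of a creation and an annihilation operator,
\[
\Phi(x)=c^\dagger(v(x))+c(v'(x)),\qquad v(x)=e^{it\se}v(0,\bar x),\quad v'(x)=e^{it\se}v'(0,\bar x).
\]
For photons, $v$ and $v'$ are plane waves. For the Dirac field they are, up to complex conjugation, the two spectral parts of the functional $u\mapsto(e^{-itH}u)_\sigma(\bar x)$. Write $\bar\alpha$ for the spatial part of a multi-index $\alpha$. By \eqref{eq:point}, and by direct computation for photons, $v$ and $v'$ satisfy
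\begin{equation}\label{eq:field}
\mu^{|\alpha|}\big\|\one_{[0,2^{k+1}]}(\mu\se)\,\p^\alpha v(x)\big\|\le C_\alpha2^{k(|\alpha|+3)}
\begin{cases}\mu^{-3/2}\,\vartheta_\mu(x)^{\gamma'-1-|\bar\alpha|}&\text{(Dirac)},\\ \mu^{-1}&\text{(photon)},\end{cases}
\end{equation}
for $k\ge0$ and $0<\mu\le1$. We fix a continuous partition of unity $\sum_{k\ge0}\theta_k=1$ on $[0,\infty)$, with $\theta_k\ge0$, $\supp\theta_0\subset[0,2]$ and $\supp\theta_k\subset[2^{k-1},2^{k+1}]$ for $k\geq1$.

Choose an even $\eta\in\ccf((-1,1))$ of integral one, and let $\Phi^\delta$ be the convolution of $\Phi$ in time with $\delta^{-1}\eta(\cdot/\delta)$. This multiplies $v$ and $v'$ by $\hat\eta(\delta\se)$. The $\Phi^\delta$ are smooth functions on $M^\circ$ with values in operators on $\cH_\infty$. By finite propagation speed, they graded commute at $x,x'$ when $|t-t'|+2\delta<|\bar x-\bar x'|$.

\subsection{Kernels and the scaling bound}
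Let
\[
\cW=\{\cL,\ j^\nu,\ \psi_\sigma a_\nu,\ \psi_\sigma^*a_\nu,\ \psi_\sigma,\ \psi_\sigma^*,\ a_\nu,\ 1\}.
\]
The span of $\cW$ is closed under differentiation with respect to the fields. For $W\in\cW$, let $p(W)\in\{0,1,2\}$ and $b(W)\in\{0,1\}$ be the numbers of Dirac and photon factors that $W$ lacks in comparison with $\cL$. Let $\ch(W)$ be the number of factors $\psi^*$ minus the number of factors $\psi$. For a tuple $W=(W_1,\dots,W_n)$ we add these numbers and set
\[
D(W)=\tfrac32p(W)+b(W),\qquad d(W)=(\tfrac12+\gamma)p(W)+b(W).
\]
Thus $D(W)$ is $4n$ minus the total dimension of $W$. If $\ch(W)=0$ then $p(W)$ is even, and so
\begin{equation}\label{eq:count}
d(W)\le1\iff p(W)=0\ \text{ and }\ b(W)\le1 .
\end{equation}
Up to order, these are the tuples $(\cL^n):=(\cL,\dots,\cL)$ and $(j^\nu,\cL^{n-1})$.

Let $M_W\subset M^n$ be defined by requiring $x_i\in M^\circ$ whenever $p(W_i)>0$. On functions on $M_W$ we use the norms
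\[
\|\varphi\|_{W,\mu,N}=\max_{|\alpha_i|\le N}\ \sup_{M_W}\ \big|\p_{x_1}^{\alpha_1}\cdots\p_{x_n}^{\alpha_n}\varphi\big|\ \prod_{i}\mu^{|\alpha_i|}\prod_{i:\,p(W_i)>0}\vartheta_\mu(x_i)^{|\bar\alpha_i|+(1-\gamma)p(W_i)} .
\]
The larger norm obtained by omitting the last product is written $\|\varphi\|_{\mu,N}$. For $\lambda\le\mu$ we have $\lambda\vartheta_\lambda\le\mu\vartheta_\mu$, hence
\begin{equation}\label{eq:rescale}
\|\varphi\|_{W,\lambda,N}\le(\mu/\lambda)^{(1-\gamma)p(W)}\|\varphi\|_{W,\mu,N}.
\end{equation}
Multiplication by a smooth cutoff at scale $\lambda$ is uniformly bounded for the norm on the left. A \emph{$\mu$-box} is a product of $n$ Euclidean balls $\BB(y_i,\mu)\subset M$.

\begin{definition}
An \emph{admissible kernel} of order $n$ is a family of distributions $u(W)$ on $M_W$, indexed by $W\in\cW^n$ and extended multilinearly, with the following properties. Each $u(W)$ is invariant under simultaneous time translations and vanishes unless $\ch(W)=0$. Moreover, for some $C$ and $N$,
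\begin{equation}\label{eq:S}
|u(W)(\varphi)|\le C\mu^{D(W)}\ell_\mu^N\,\|\varphi\|_{W,\mu,N}
\end{equation}
whenever $0<\mu\le1$ and $\varphi\in\ccf(M_W)$ is supported in a $\mu$-box. The constants are locally uniform in the spatial position of the box.
\end{definition}

The distribution $u(W)$ and the bound \eqref{eq:S} extend by continuity to every $\varphi$ of bounded support whose norms are finite with $\gamma'$ in place of $\gamma$. Indeed, cutting off $\varphi$ to $\{r(x_i)\ge\epsilon\}$ for all $i$ with $p(W_i)>0$ causes an error $O(\epsilon^{\gamma'-\gamma})$ in norm. In particular $u(W)$ acts on $\ccf(M^n)$. We use this extension without comment. Tensor products of admissible kernels are admissible, as one sees by applying the two bounds in succession.

\subsection{Wick calculus}
Let $A=(A_1,\dots,A_n)$, where each $A_i$ is a set of field components. We write $\Phi_A(x)$ for the product of the fields in $A_i$ at $x_i$, over all $i$, and $\p_AW$ for the tuple of the corresponding derivatives of the $W_i$. The symbol $\pm$ stands for the usual sign caused by reordering fermionic factors. For an admissible kernel and $\varphi\in\ccf(M^n)$, set
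\begin{equation}\label{eq:Op}
\Op(u)(W)(\varphi)=\lim_{\delta\to0}\sum_A\pm\,u(\p_AW)\big(\varphi\,\wick{\Phi_A^\delta}\big).
\end{equation}
If $u$ and $v$ are admissible kernels in complementary sets of variables $I$ and $I^c$, set
\begin{equation}\label{eq:star}
(u\star v)(W)=\lim_{\delta\to0}\sum_{A,\pi}\pm\,(u\otimes v)(\p_AW)\prod_{(\Phi,\Phi')\in\pi}\big\langle\Omega,\Phi^\delta(x_i)\Phi'^{\delta}(x_{i'})\Omega\big\rangle .
\end{equation}
Here $\pi$ runs over the complete pairings of the fields in $A$ at points $x_i$, $i\in I$, with those at points $x_{i'}$, $i'\in I^c$.

\begin{proposition}\label{prop:wick}
Let $u$ and $v$ be admissible.
\begin{enumerate}
\item The limit \eqref{eq:Op} exists and maps $\cH_\infty$ to itself. Its vacuum expectation value is $u(W)(\varphi)$.
\item The kernel $u\star v$ exists and is admissible. Its restriction to a box, and the constants in \eqref{eq:S} there, depend only on the corresponding data of $u$ and $v$.
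\item $\Op(u)\Op(v)=\Op(u\star v)$. The two factors graded commute if their test functions have spacelike separated supports.
\item Suppose $0$ is not an eigenvalue of $H_0$. If $u^R\to u^0$ and $v^R\to v^0$ as distributions, with \eqref{eq:S} uniform in $R$, then the same holds for the products $u^R\star v^R$ formed with the fields of $H_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with two observations. First, let $G$ be a function in which each field of $A$ contributes a factor obeying \eqref{eq:field}, with index at most $k$. By Leibniz' rule,
\begin{equation}\label{eq:mult}
\|\varphi G\|_{\p_AW,\mu,N}\le C2^{kN'}\mu^{D(W)-D(\p_AW)}\|\varphi\|_{W,\mu,N},
\end{equation}
where $N'$ depends only on $N$ and $A$. The same holds with $\gamma'$ in place of $\gamma$.

Second, let $\tau_s$ denote translation by $s$ of the times in a set $I$ of variables, with generator $\p_I$. Suppose that $s\mapsto G\circ\tau_s$ has all its frequencies outside $(-\Theta,\Theta)$. For $L\ge2$, choose $k_L\in L^1(\rr)$ with $\int k_L(s)e^{i\omega s}ds=(-i\omega)^{-L}$ for $|\omega|\ge\frac12$, and put $G_L=\int k_L(s)\,G\circ\tau_{s/\Theta}\,ds$. Then $G=(-\Theta^{-1}\p_I)^LG_L$. Since \eqref{eq:field} is uniform in time, $G_L$ also satisfies \eqref{eq:mult}. For a kernel $w$ invariant under $\tau_s$, integration by parts gives
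\begin{equation}\label{eq:ibp}
w(\varphi G)=\Theta^{-L}\,w\big((\p_I^L\varphi)\,G_L\big).
\end{equation}

(2) Let $\varphi$ be supported in a $\mu$-box. Each two-point function in \eqref{eq:star} is of the form $\langle v'(x_i),\hat\eta(\delta\se)^2v(x_{i'})\rangle$, so its frequencies in $t_i$ are non-positive. Insert the partition $\sum\theta_k(\mu\se)$ in each of them. Consider one resulting product $G$, with largest index $k$. If $k\ge1$, its frequencies under $\tau_s$ are at most $-2^{k-1}/\mu$. The kernel $u\otimes v$ is invariant under $\tau_s$. By \eqref{eq:ibp}, \eqref{eq:S} and \eqref{eq:mult}, this term is bounded by
\[
C_L\,2^{k(N'-L)}\mu^{D(W)}\ell_\mu^N\|\varphi\|_{W,\mu,N+L},
\]
uniformly in $\delta$, with $N'$ independent of $L$. The term with $k=0$ obeys this bound without integration by parts. For large $L$ the bounds are summable. Each term converges as $\delta\to0$, because $\hat\eta(\delta\se)\to1$ uniformly on bounded energy intervals. This proves (2).

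(1) Take $\mu=1$. Expand $\wick{\Phi_A^\delta}$ into monomials in $c^\dagger$ and $c$, and insert $\sum\theta_k(\se)$ in each factor. For a resulting monomial $X(x)$ with largest index $k$, and for $\Psi\in\cH_\infty$, consider
\[
G(x)=\langle\Psi',(1+\sE)^{L'}X(x)\Psi\rangle,\qquad\|\Psi'\|=1 .
\]
It satisfies \eqref{eq:mult} with an additional factor $2^{kL'}\|(1+\sE)^{L'}\Psi\|$. Fix a large constant $k_0$, depending on the number of factors, and let $k>k_0$.

If some annihilation operator has index at least $k-k_0$, we may replace $\Psi$ by its component of energy at least $2^{k-k_0-1}$. This gains $2^{-kL}$ for any $L$. Otherwise the energy created exceeds the energy annihilated by at least $2^{k-2}$. Then \eqref{eq:ibp}, with $I$ the set of all variables, gives the same gain. So the series converges in $\cH_\infty$. The regularized operators are equicontinuous on each subspace of $\cH_\infty$ with bounded particle number, and they converge as in (2). Only $A=\emptyset$ contributes to the vacuum expectation value.

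(3) For fixed $\delta$, the product formula is Wick's theorem, and the graded commutation holds as soon as $\delta$ is small. Both statements pass to the limit by the uniform bounds just proved.

(4) By \eqref{eq:strong}, each dyadic piece of a two-point function converges as a distribution. It is bounded in the norms with exponent $\gamma'$, so by the Arzel\`a--Ascoli theorem it converges on bounded sets in the norms with exponent $\gamma$. The functionals $u^R\otimes v^R$ are equicontinuous and converge on a dense subspace. Hence each term in the series in (2) converges, and the series is uniformly summable.
\end{proof}

The adjoint of $\Op(u)(W_n^*,\dots,W_1^*)$ is again of the form $\Op(\bar u)(W)$, with $\bar u$ admissible. We have $\overline{u\star v}=\pm\bar v\star\bar u$.

\section{Time-ordered products at the nuclei}\label{sec3}

\subsection{Axioms}
Let $\Delta\subset M^n$ be the total diagonal and $\Delta_0=\Delta\cap\{r=0\}$. For a non-empty proper subset $I\subset\{1,\dots,n\}$, let $C_I$ be the open set where no $x_i$, $i\in I$, lies in the causal past of any $x_{i'}$, $i'\in I^c$. Given a decreasing sequence $c_n\in(0,\frac12)$, call $\BB(y,\mu)^n$ a \emph{bulk box} if $\mu\le c_n\min(1,r(y))$. Let $\cN_n$ be the union of the bulk boxes. On bulk boxes the weighted and unweighted norms are equivalent.

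\begin{definition}\label{def:T}
A \emph{system of time-ordered products on $M$} is a sequence $\st$ of admissible kernels, one of each order, such that:
\begin{itemize}
\item[(T1)] $\st(1)=1$, $\st(a_\nu)=0$ and $\st(1,W_2,\dots,W_n)=\st(W_2,\dots,W_n)$;
\item[(T2)] $\st$ is graded symmetric;
\item[(T3)] $\st=\pm\st_I\star\st_{I^c}$ on $C_I$;
\item[(T4)] $\sum_I\pm(-1)^{|I|}\,\bar\st_I\star\st_{I^c}=0$, where $I$ runs over all subsets.
\end{itemize}
Here $\st_I$ is the kernel in the variables $I$, and $\st_\emptyset=1$. The time-ordered products are the operators $T=\Op(\st)$.

A \emph{bulk prescription} is a sequence of kernels defined only on $\cN_n$, for some choice of $c_n$. It has the same properties there, with \eqref{eq:S} required on bulk boxes only. A system \emph{extends} it if the two agree on each $\cN_n$.
\end{definition}

By Proposition \ref{prop:wick}, (T3) and (T4) are the causality and unitarity conditions of \cite{EG} for $T$. The definition of a bulk prescription makes sense because $\star$ is local.

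Near the component of $\Delta_0$ over $z$ we use linear coordinates $(s,\xi)\in\rr\times\rr^{4n-1}$. Here $s=t_1$, and $\xi$ consists of the non-trivial components of the vectors $x_i-(s,z)$. Put
\[
\delta_z^{\alpha}(\varphi)=\int(\p_\xi^\alpha\varphi)(s,0)\,ds,\qquad\delta_z=\delta_z^0 .
\]
From now on $\chi$ is a smooth cutoff, equal to $1$ near $0$ and supported in the unit ball, and $\chi_\lambda(\xi)=\chi(\xi/\lambda)-\chi(2\xi/\lambda)$.

\begin{lemma}\label{lem:local}
Let $u$ be a distribution on $M^n$, invariant under time translations and supported in $\Delta_0$. Suppose that $|u(\varphi)|\le C\mu^D\ell_\mu^N\|\varphi\|_{\mu,N}$ on the $\mu$-boxes centered on $\Delta_0$, for $\mu\le\mu_1$. Then
\[
u=\sum_z\sum_{|\alpha|\le1-D}c_{z,\alpha}\,\delta_z^\alpha,\qquad|c_{z,\alpha}|\le C'\mu_1^{D+|\alpha|-1}\ell_{\mu_1}^N .
\]
In particular $u=0$ if $D>1$.
\end{lemma}

\begin{proof}
By invariance and finite order, $u$ is a finite linear combination of the $\delta_z^\alpha$. Testing with $\xi^\alpha\chi(\xi/\mu)\chi(s/\mu)$ gives $|c_{z,\alpha}|\le C'\mu^{D+|\alpha|-1}\ell_\mu^N$ for $\mu\le\mu_1/4$. Let $\mu\to0$ if $D+|\alpha|>1$, and take $\mu=\mu_1/4$ otherwise.
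\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{ss:proof}
The first sentence of the theorem is proved in Appendix \ref{app}. Fix a bulk prescription and suppose that an extension has been constructed below order $n$. We construct it at order $n$. Throughout, $W$ is a tuple with $\ch(W)=0$.

\medskip\noindent\emph{Step 1: off the diagonal.}
On $C_I$ set $\st^0=\pm\st_I\star\st_{I^c}$. These definitions agree on $C_I\cap C_J$. To see this, take a product test function with small support and use (T3) at lower orders. The two operators become
\[
\pm T_{I\cap J}\,T_{I\setminus J}\,T_{J\setminus I}\,T_{(I\cup J)^c}\quad\text{and}\quad\pm T_{I\cap J}\,T_{J\setminus I}\,T_{I\setminus J}\,T_{(I\cup J)^c},
\]
and the middle factors are spacelike separated. The $C_I$ cover $M^n\setminus\Delta$, so $\st^0$ is defined on $M_W\setminus\Delta$. It inherits (T1) and (T2). It also satisfies (T4), because on $C_I$ the product $S^*S$ factors as $S_{I^c}^*S_I^*S_IS_{I^c}$, which involves only lower orders.

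A $\mu$-box whose centers $y_i$ have diameter at least $8n\mu$ lies in a single $C_I$. Indeed, for some $|\bar v|\le\frac12$, the values of $t+\bar v\cdot\bar x$ at the centers have spread at least $4n\mu$. They therefore have a gap larger than $4\mu$. This function increases along causal curves and differs from its central value by less than $2\mu$ on each ball, so we may take for $I$ the indices above the gap.

By Proposition \ref{prop:wick}(2), $\st^0$ satisfies \eqref{eq:S} on such boxes. Subdividing, we get \eqref{eq:S} for all $\varphi$ supported in a $\mu$-box and at distance at least $c\mu$ from $\Delta$, for any fixed $c>0$.

\medskip\noindent\emph{Step 2: off $\Delta_0$.}
By (T3) and the locality of $\star$, the kernel $\st^0$ agrees with the bulk prescription on $\cN_n\setminus\Delta$. Gluing the two defines $\st^0$ on $M_W\setminus\Delta_0$, where (T1)--(T4) hold.

Let $\varphi$ be supported in a $\mu$-box and at distance at least $c\mu$ from $\Delta_0$. Split it into boundedly many pieces supported in $\epsilon\mu$-boxes. Each such box either has centers of diameter at least $8n\epsilon\mu$, or lies in $\BB(y,9n\epsilon\mu)^n$ for some $y$. In the second case $r(y)\ge c'\mu$ if $\epsilon$ is small, and the latter box is then a bulk box. So \eqref{eq:S} holds for $\varphi$.

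\medskip\noindent\emph{Step 3: across $\Delta_0$.}
We work near one nucleus. Fix a small $\lambda_0$ and let $\lambda$ run over $\lambda_02^{-k}$, $k\ge0$. Let $P\varphi$ be the Taylor polynomial of $\varphi$ in $\xi$ at $\xi=0$ of degree $1-d$ if $d=d(W)\le1$, and let $P\varphi=0$ otherwise. Define
\begin{equation}\label{eq:ext}
\st(W)(\varphi)=\st^0(W)\big((1-\chi(\xi/\lambda_0))\varphi\big)+\sum_\lambda\st^0(W)\big(\chi_\lambda\,(\varphi-P\varphi)\big).
\end{equation}
This agrees with $\st^0$ off $\Delta_0$ and is invariant under time translations. If $p(W)>0$, then $M_W$ does not meet $\Delta_0$, and \eqref{eq:ext} is only a decomposition of $\st^0$. In all cases it remains to prove convergence and \eqref{eq:S} for a small $\mu$-box within distance $\mu$ of $\Delta_0$. Write $D=D(W)$, and let $\|\varphi\|$ denote the norm of $\varphi$ at scale $\mu$ and of sufficiently high order.

Suppose first that $d>1$. Then $\chi_\lambda\varphi$ vanishes unless $\lambda\le C\mu$. Cutting it in the variable $s$, we write it as a sum of $O(\mu/\lambda)$ pieces to which Step 2 applies at scale $\lambda$. By \eqref{eq:rescale},
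\begin{equation}\label{eq:dyadic}
|\st^0(W)(\chi_\lambda\varphi)|\le C\,\frac\mu\lambda\,\lambda^D\ell_\lambda^N\Big(\frac\mu\lambda\Big)^{(1-\gamma)p(W)}\|\varphi\|=C\mu^D\Big(\frac\lambda\mu\Big)^{d-1}\ell_\lambda^N\|\varphi\| .
\end{equation}
The sum over $\lambda$ is at most $C\mu^D\ell_\mu^N\|\varphi\|$.

Suppose next that $d\le1$. By \eqref{eq:count}, $p(W)=0$ and $d=D\in\{0,1\}$. For $\lambda\le\mu$, Taylor's formula improves \eqref{eq:dyadic} by the factor $(\lambda/\mu)^{2-d}$, and the sum again converges with the required bound. For $\lambda>\mu$, only boundedly many $\chi_\lambda\varphi$ are non-zero, and Step 2 applies to them. For the subtracted terms, invariance under time translations gives
\[
\st^0(W)\big(\chi_\lambda\,\xi^\alpha h(s)\big)=c_{\lambda,\alpha}\int h(s)\,ds,\qquad|c_{\lambda,\alpha}|\le C\lambda^{d+|\alpha|-1}\ell_\lambda^N .
\]
The bound follows by taking for $h$ a bump function of width $\lambda$. Also $|\delta_z^\alpha(\varphi)|\le C\mu^{1-|\alpha|}\|\varphi\|$ and $d+|\alpha|-1\le0$. So each $\lambda>\mu$ contributes at most $C\mu^d\ell_\mu^N\|\varphi\|$. There are $O(\ell_\mu)$ such $\lambda$, and \eqref{eq:S} follows.

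\medskip\noindent\emph{Step 4: symmetry and unitarity.}
Only (T2) and (T4) remain to be checked, and only at $\Delta_0$. There $p(W)=0$, so all entries are even and self-adjoint. Averaging over permutations gives (T2). Let $u$ be the left-hand side of (T4). It is admissible, symmetric and supported in $\Delta_0$, and $\bar u=(-1)^nu$. The kernel of order $n$ enters $u$ through $\st+(-1)^n\bar\st$. Hence replacing $\st$ by $\st-u/2$ gives (T4). This completes the induction.

\medskip
Finally, consider two extensions which agree below order $n$. By (T3) they agree at order $n$ on $M_W\setminus\Delta_0$, which is all of $M_W$ if $p(W)>0$. If $p(W)=0$, Lemma \ref{lem:local} applies to their difference. It is zero for $b(W)\ge2$, a combination of the $\delta_z$ for $W=(j^\nu,\cL^{n-1})$, and a combination of the $\delta_z^\alpha$ with $|\alpha|\le1$ for $W=(\cL^n)$. By (T4) the coefficients lie in $i^{n-1}\rr$. Inserting this in \eqref{eq:Op} gives \eqref{eq:amb}. \qed

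\section{Gauge invariance and the point nucleus limit}\label{sec4}

\subsection{Finite renormalizations}\label{ss:finite}
Let $S(F)$ be the generating series of all the time-ordered products. Its argument $F=g\cL+B_\nu j^\nu+\cdots$ is a general combination of elements of $\cW$, with test functions as coefficients (Grassmann valued for odd elements). Given $k\ge1$, real functions $\sq^\nu\in\ccf(\rr^3)$ and real constants $c_z,c_z^l$, define
\begin{equation}\label{eq:finite}
\begin{gathered}
\hat S(F)=e^{i\phi(g)}\,S\big(F+\sq^\nu g^{k-1}(g\,a_\nu+B_\nu)\big),\\
\phi(g)=\sum_z\int\big(c_zg^k+c_z^l\p_l(g^k)\big)(t,z)\,dt .
\end{gathered}
\end{equation}
The added terms are local, real and invariant under time translations, so (T1)--(T4) are preserved. They are also compatible with shifts of the fields: shifting $a_\nu$ by $f_\nu$ in $F$ replaces $B_\nu$ by $B_\nu+gf_\nu$, and shifting $\psi$ or $\psi^*$ changes neither $g$ nor $B$. Hence the coefficients of $\hat S$ again have the Wick expansion \eqref{eq:Op}.

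Explicitly, $\hat\st(W)$ is a finite sum of terms in which disjoint blocks of $k$ entries of $W$ are collapsed to one point. Up to constant factors, a block $(\cL^k)$ is replaced by $\sq^\nu a_\nu$ or by the kernel of $\phi$, and a block $(j^\nu,\cL^{k-1})$ is replaced by $\sq^\nu 1$. Nothing changes below order $k$. At order $k$, the only changes are the addition of
\[
i^{1-k}(k-1)!\,\sq^\nu(\bar x_1)\,\delta_\Delta\ \text{ to }\ \st(j^\nu,\cL^{k-1}),\qquad\delta_\Delta:=\textstyle\prod_{i>1}\delta(x_i-x_1),
\]
and of $i^{1-k}k!$ times the symmetric kernel of $\phi$ to $\st(\cL^k)$. Every symmetric combination of the $\delta_z^\alpha$, $|\alpha|\le1$, with coefficients in $i^{k-1}\rr$ arises in this way. If $\sq=0$, then $\hat\st$ is a sum of tensor products of admissible kernels, and it extends the same bulk prescription as $\st$.

\subsection{Ward identities}\label{ss:ward}
For $W\in\cW^n$, $n\ge0$, and a test function $\varphi(y,x_1,\dots,x_n)$, set
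\[
\cA_n(W)(\varphi)=T(j^\nu,W)(\p_{y^\nu}\varphi)+\sum_{i=1}^n\ch(W_i)\,T(W)(\varphi|_{y=x_i}).
\]
A system is \emph{gauge invariant} if all $\cA_n$ vanish. A bulk prescription is \emph{gauge invariant} if they vanish for $\varphi$ supported in $\cN_{n+1}$, and if $\st(j^l)=0$ for $l=1,2,3$. The last condition says that no current flows in the vacuum of an electrostatic field, as required by time reversal symmetry. A locally covariant renormalization is \emph{gauge invariant} if both conditions hold in every smooth electrostatic potential.

The modification \eqref{eq:finite} preserves gauge invariance if $\sq=0$. It also does so if $k=1$ and $\sq^l=0$ for $l=1,2,3$, since $\sq^0$ does not depend on time.

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{eq:cons}, the normal ordered current is conserved on all of $M$. So $\cA_0=0$ if and only if $\sum_l\p_l\st(j^l)=0$. Since $\st(j^l)$ is a combination of the $\delta_z$, this means $\st(j^l)=0$. We make this choice and take any real admissible extension of $\st(j^0)$. The latter is unique up to adding $\sum_zq_z\delta_z$.

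Now let $n\ge1$. Suppose that the system has been constructed up to order $n$ with $\cA_0,\dots,\cA_{n-1}=0$, and take any extension at order $n+1$. On each $C_I\subset M^{n+1}$, (T3) writes $\cA_n$ as a product with one factor $\cA_k$, $k<n$. On $\cN_{n+1}$ it vanishes by assumption. So $\cA_n$ is supported in $\Delta_0$.

\medskip\noindent\emph{Reduction to two distributions.}
We may replace $\varphi$ by $\chi(\xi/\lambda)\varphi$ in $\cA_n$ and let $\lambda\to0$. Take matrix elements between vectors of bounded energy and expand by \eqref{eq:Op}. We estimate as in \eqref{eq:dyadic}, with $\mu=1$. The derivative in $y$ costs $\lambda^{-1}$, so a term of the first part of $\cA_n$ with kernel $\st(W')$, $W'=\p_A(j^\nu,W)$, is $O(\lambda^{d(W')-2}\ell_\lambda^N)$. As $b(W')\ge1$, it tends to zero unless $p(W')=0$ and $b(W')\le2$.

A term of the second part with kernel $\st(\p_AW)$ is $O(\lambda^{d(\p_AW)-1}\ell_\lambda^N)$. It occurs only if some $W_i$ has exactly one Dirac factor. Then $p(\p_AW)\ge2$, and the term tends to zero.

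In the terms that remain, $\Phi_A$ is $1$ or a single photon field at some $x_i$. Hence $\cA_n=0$ provided that the distributions
\[
u(W)(\varphi)=\st(j^\nu,W)(\p_{y^\nu}\varphi),\qquad W=(\cL^n)\ \text{ or }\ W=(j^{\nu'},\cL^{n-1}),
\]
vanish. They are vacuum expectation values of $\cA_n$, so they are supported in $\Delta_0$. Lemma \ref{lem:local} applies to them, with $D=0$ and $D=1$ respectively.

\medskip\noindent\emph{Conservation of the total charge.}
We claim that $u(W)(1\otimes f)=0$ for all $f\in\ccf(M^n)$. The argument follows \cite[App.~B]{DF}. Let $K\subset M$ be a compact set with $\supp f\subset K^n$, and let $h=h_0(t)h_1(\bar x)$ be a test function equal to $1$ near $K$. Choose $h_0'=k_--k_+$, where $k_-$ and $k_+$ have integral one and are supported before and after $K$ respectively. Choose $h_1=1$ near all points which are causally related to $K$ and have $t\in\supp h_0$. Put $Q=T(j^0)(k_+h_1)$. By (T3) and $\cA_0=0$,
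\[
T(j^\nu,W)(\p_\nu h\otimes f)=-[Q,T(W)(f)].
\]
By Wick's theorem and finite propagation speed, $[Q,\Phi(x)]=\ch(\Phi)\Phi(x)$ near $K$. The same is then true for the regularized fields and their normal ordered products. Only sets $A$ with total charge $\ch(W)=0$ contribute to \eqref{eq:Op}, so the commutator vanishes. As $u(W)$ is supported on the diagonal, the claim follows.

\medskip\noindent\emph{Removal of the anomaly.}
The distribution $u(j^{\nu'},\cL^{n-1})$ is a combination of the $\delta_z$, so the claim shows that it is zero. For $u(\cL^n)$, take $s=t_1$ to be the time of $x_1$. The claim shows that all coefficients of the $\delta_z^\alpha$ vanish, except those with a derivative in $y$. Thus
\[
u(\cL^n)(\varphi)=\sum_zc_z^\nu\,\delta_z(\p_{y^\nu}\varphi).
\]
Subtract $\sum_zc_z^\nu\delta_z$ from $\st(j^\nu,\cL^n)$ and its permutations. Then $\cA_n=0$.

We check that (T4) still holds. Its left-hand side for $(j^\nu,\cL^n)$ is now of the form $\sum_z\tilde c_z^\nu\delta_z$. Its divergence in $y$ vanishes, because every summand contains some $\cA_k$, $k\le n$, or its adjoint. But
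\begin{equation}\label{eq:indep}
\text{the distributions $\p_{y^\nu}\delta_z$ on $M^{n+1}$ are linearly independent for $n\ge1$.}
\end{equation}
Hence $\tilde c=0$, and the induction is complete.

\medskip\noindent\emph{Uniqueness.}
Let two gauge invariant extensions have the same $\st(j^0)$ and agree below order $k$. Their kernels $\st(j^\nu,\cL^{k-1})$ then agree, by \eqref{eq:indep} if $k\ge2$ and by the first paragraph if $k=1$. The difference of their kernels $\st(\cL^k)$ is removed by \eqref{eq:finite} with $\sq=0$. By induction on $k$, the two $S$-matrices differ by a phase.
\end{proof}

\subsection{Extended nuclei}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\st$ be the given system for $H$. For $R>0$, let $\st^R$ be the locally covariant kernels in the vacuum of $H_R$; they are distributions on $M^n$. By Proposition \ref{prop:cov} they satisfy, uniformly in $R$,
\begin{equation}\label{eq:U}
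|\st^R(W)(\varphi)|\le C\mu^{D(W)}\ell_\mu^N\|\varphi\|_{\mu,N}\quad\text{on }\BB(y,\mu)^n,\quad\mu\le c\min\big(1,\max(r(y),R)\big),
\end{equation}
and they converge to $\st$ near each point of $\Delta\setminus\Delta_0$.

We apply \eqref{eq:finite} successively for $k=1,2,\dots$, keeping the name $\st^R$. Assume inductively that these two properties hold at all orders. Assume also that, below order $n$, the kernels $\st^R$ are uniformly admissible, coincide on $M^k$ with the continuous extensions of their restrictions to $M_W$, and converge to $\st$.

Apply Steps 1--4 of \S\ref{ss:proof} to $H_R$, with $\st^R$ as the bulk prescription and the given lower orders. Call the resulting kernel of order $n$ $E^R$, and let $E^0$ be the one obtained in the same way from $\st$. All estimates in these steps are uniform in $R$. By Proposition \ref{prop:wick}(4) and the inductive hypothesis, $E^R\to E^0$ off $\Delta_0$. Dominated convergence in \eqref{eq:ext} and another application of Proposition \ref{prop:wick}(4), to Step 4, give $E^R\to E^0$ everywhere.

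The distributions $\st^R(W)$ and $E^R(W)$ on $M^n$ agree off $\Delta$ by (T3), and near $\Delta\setminus\Delta_0$ by construction. Both obey the bound in \eqref{eq:U} on boxes centered on $\Delta_0$ with $\mu\le cR$. By Lemma \ref{lem:local},
\[
\st^R(W)=E^R(W)+\sum_{z,\,|\alpha|\le1-D(W)}c^R_{z,\alpha}\,\delta_z^\alpha,\qquad|c^R_{z,\alpha}|\le CR^{D(W)+|\alpha|-1}\ell_R^N .
\]
The same formula holds for $\st(W)$ and $E^0(W)$, with constants $c_{z,\alpha}$. By (T4) all these constants lie in $i^{n-1}\rr$. If $D(W)>1$ the sum is empty, and the inductive claim holds for $W$. This includes all $W$ with $p(W)>0$.

We treat the two remaining cases by \eqref{eq:finite} with $k=n$. For $W=(\cL^n)$, choose $\phi$ so that $c^R_{z,\alpha}$ is replaced by $c_{z,\alpha}$. For $W=(j^\nu,\cL^{n-1})$ we have $|c_z^R|\le C\ell_R^N$. Choose $\sq^\nu$ so as to subtract $\sum_z(c_z^R-c_z)\varrho_R(\bar x_1-z)\delta_\Delta$. The new kernel is
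\[
E^R(W)+\sum_zc_z\delta_z+\sum_z(c_z^R-c_z)\big(\delta_z-\varrho_R(\bar x_1-z)\delta_\Delta\big).
\]
On a $\mu$-box the last sum is bounded by $C\ell_R^N\min(R,\mu)\|\varphi\|_{\mu,1}$, where for $\mu\ge R$ we use $\int\varrho_R=1$. So it is uniformly admissible and tends to zero. This proves the inductive claim at order $n$.

It remains to see that the modification preserves \eqref{eq:U} and the convergence near $\Delta\setminus\Delta_0$, at all orders. The new terms vanish unless one of the points has $r\le R$. This settles the convergence. It also shows that the new terms matter in \eqref{eq:U} only when $\mu\le CR$. In that range
\[
\mu^{|\alpha|}|\p^\alpha\sq^\nu|\le C_\alpha\,\mu^{-3}\ell_\mu^N,
\]
while collapsing a block to $a_\nu$ or $1$ raises $D$ by exactly $3$. In the same range, the bound on $c_{z,\alpha}^R$ shows that the kernel of $\phi$ satisfies \eqref{eq:U}. The description of $\hat\st$ in \S\ref{ss:finite} now gives \eqref{eq:U} for the modified kernels.

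The added terms in \eqref{eq:finite} leave $g$ and $B$ unchanged, so the successive modifications add up to the expression in the theorem. The expectation values in the statement are iterated $\star$-products of the kernels, so they converge by Proposition \ref{prop:wick}(4).

Finally, suppose that $\st^R$ and $\st$ are gauge invariant. At first order $\st^R(j^l)=\st(j^l)=0$, so only $\sq^0$ is needed, and gauge invariance is preserved. For $n\ge2$, the kernels $\st^R(j^\nu,\cL^{n-1})$ and $\st(j^\nu,\cL^{n-1})$ are divergence free in the first variable. Since $E^R\to E^0$, \eqref{eq:indep} gives $c_z^R\to c_z$. We may therefore take $\sq=0$ at these orders.
\end{proof}

\begin{remark}
The condition $\kappa<1$ enters through $\gamma>0$. At $\kappa=1$ a pair of electron lines is expected to have dimension exactly $1$, which would allow a contact interaction; we do not treat this case. We also make no claim about convergence of the series or about the limit in which $g$ becomes constant on all of $M$. In particular, bound states of $H$ define vectors in $\cH_\infty$, and the matrix elements of $S(g)$ between them are finite at every order, but extracting level shifts is an infrared problem which is not addressed here.
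\end{remark}

\appendix
\section{Bulk prescriptions}\label{app}

\subsection{Existence}

\begin{proposition}
Bulk prescriptions exist.
\end{proposition}

\begin{proof}
We construct one together with its extension, by induction. At first order let $\st(1)=1$, and let $\st(W)=0$ on $M^\circ$ for $W\ne1$. At order $n\ge2$, Step 1 of \S\ref{ss:proof} provides $\st^0$ off $\Delta$. If $W$ contains the entry $1$, define $\st(W)$ by (T1). Otherwise let $D=D(W)$, which is an integer, and use the coordinates $x=x_1$ and $\xi=(x_2-x_1,\dots,x_n-x_1)$.

Let $\zeta\in\ccf(\rr^4)$ have integral one and vanishing moments of orders $1$ to $4$, and put $\zeta_\lambda=\lambda^{-4}\zeta(\cdot/\lambda)$. For $\varphi$ supported near $\Delta$, set
\[
P_\lambda\varphi=\sum_{|\alpha|\le4-D}\frac{\xi^\alpha}{\alpha!}\,\zeta_\lambda*(\p_\xi^\alpha\varphi)(\cdot,0),\qquad
\st(W)(\varphi)=\sum_{\lambda=2^{-k}\le1}\st^0(W)\big(\chi_\lambda(\xi)(\varphi-P_\lambda\varphi)\big).
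\]
This agrees with $\st^0$ off $\Delta$ and is invariant under time translations. Let $\varphi$ be supported in $\BB(y,\mu)^n$, and let $\|\varphi\|$ be its unweighted norm at scale $\mu$ and of sufficiently high order.

For $\lambda\le\mu$, the function $\chi_\lambda(\varphi-P_\lambda\varphi)$ is covered by $O((\mu/\lambda)^4)$ boxes of size $\lambda$. By Taylor's formula and the moment conditions, its norm at scale $\lambda$ is at most $C(\lambda/\mu)^{\max(5-D,0)}\|\varphi\|$. By Step 1, the corresponding term is at most $C\mu^D(\lambda/\mu)\ell_\lambda^N\|\varphi\|$.

For $\lambda>\mu$, only boundedly many $\chi_\lambda\varphi$ are non-zero, and Step 1 applies to them. The function $\chi_\lambda P_\lambda\varphi$ is covered by $O(1)$ boxes of size $\lambda$, and its norm at that scale is at most $C(\mu/\lambda)^D\|\varphi\|$. So each $\lambda>\mu$ contributes at most $C\mu^D\ell_\mu^N\|\varphi\|$.

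Summing over $\lambda$ gives \eqref{eq:S} on bulk boxes. Graded symmetrization and the correction in Step 4 give (T2) and (T4); they change the kernel only on $\Delta$. Steps 2--4 then extend it to $M_W$.
\end{proof}

\subsection{Locally covariant renormalization}
A \emph{background} is a pair $\bg=(m,V)$ with $V$ a smooth electrostatic potential. On a double cone it has Hadamard parametrices $h_\bg^\pm$ for the two Dirac two-point functions; see e.g.\ \cite{Zahn1}. They are sums of smooth coefficients, invariant under time translations, multiplied by
\[
\p_\nu\Gamma_\pm^{-1},\quad\Gamma_\pm^{-1},\quad\log\Gamma_\pm,\qquad\Gamma_\pm=|\bar x-\bar x'|^2-(t-t'\mp i0)^2 .
\]
Modulo smooth kernels, they solve the Dirac equation in both variables and $h^++h^-$ is the anticommutator function. In a smooth family of backgrounds, the coefficients and the errors can be chosen to depend smoothly on the parameters.

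A \emph{locally covariant renormalization} assigns time-ordered products to each smooth background, on a double cone or on $M$. Let $\st_{\bg,\Lambda}(W)$ be their expectation values in a gauge invariant quasi-free state whose Dirac two-point function $\Lambda$ differs from $h^+_\bg$ by a smooth kernel, with the photons in the vacuum. We use only the following properties, which may be taken as the definition. They are the axioms and the local Wick expansion of \cite[\S2 and \S3.2]{HW}, carried over to Dirac fields in \cite{Zahn1,Zahn2}. In Feynman gauge the photon is a multiplet of four scalar fields.
\begin{itemize}
\item[(L1)] The kernels are compatible with restriction and with translations, and vanish unless $\ch(W)=0$. They satisfy (T1)--(T4), with products of distributions defined by H\"ormander's criterion.
\item[(L2)] $\st_{\bg,\Lambda}(W)$ is a finite sum of terms $\tau_\bg(\p_AW)\prod w(x_i,x_{i'})$, where $w=\Lambda-h_\bg^+$. The distributions $\tau_\bg$ depend smoothly on the parameters in any smooth finite-dimensional family of backgrounds.
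\item[(L3)] Put $\bg'=(\mu m,\mu V(\bar y+\mu\,\cdot))$ and $\Lambda'=\mu^3\Lambda(y+\mu\,\cdot,y+\mu\,\cdot)$. Then $\mu^{4n-D(W)}\st_{\bg,\Lambda}(W)(y+\mu\,\cdot)$ is a polynomial in $\log\mu$, of degree depending only on $W$. Its coefficients are kernels of the form (L2) for $(\bg',\Lambda')$.
\end{itemize}

\begin{proposition}\label{prop:cov}
For $0\le R\le R_0$, a locally covariant renormalization defines kernels $\st^R$ in the vacuum of $H_R$ on the boxes in \eqref{eq:U}, and \eqref{eq:U} holds uniformly in $R$. For $R=0$ they form a bulk prescription. If $0$ is not an eigenvalue of $H$, they converge near $\Delta\setminus\Delta_0$ as $R\to0$.
\end{proposition}

\begin{proof}
Rescale $\BB(y,\mu)$ to the unit ball. If $c$ is small, the backgrounds $\bg'$ on a larger fixed double cone lie in a compact part of a smooth finite-dimensional family. Indeed, the contribution of the nucleus $z$ is $-\kappa_z\,s\,U_{R'}(\bar v+s\bar x)$, where
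\[
\rho=(|\bar y-z|^2+R^2)^{1/2},\qquad(\bar v,R')=(\bar y-z,R)/\rho\in\mathbb S^3,\qquad s=\mu/\rho\le c,
\]
and $U_{R'}(\bar x)$ is jointly smooth for $(\bar x,R')\ne0$. By (L2) and (L3), it suffices to show that $w=\Lambda^+-h^+_{\bg'}$ is bounded in $C^\infty$ on a smaller double cone. Here $\Lambda^+$ and $\Lambda^-$ are the kernels of $e^{-i(t-t')H'}\one_{(0,\infty)}(H')$ and $e^{-i(t-t')H'}\one_{(-\infty,0]}(H')$, with $H'$ the rescaled Hamiltonian.

By finite propagation speed, $\Lambda^++\Lambda^-$ is the anticommutator function of $\bg'$ on the double cone. Hence
\[
w=\Lambda^+-h^+=-(\Lambda^--h^-)
\]
modulo a bounded family of smooth kernels. Multiply by a cutoff in $t-t'$ and take the Fourier transform in that variable. The transforms of $\Lambda^\pm$ decay rapidly as $\pm\omega\to+\infty$, in operator norm by the spectral theorem, and hence in $H^{-2}_{\rm loc}(\rr^6)$. So do those of $h^\pm$, which are smooth multiples of boundary values of functions holomorphic in a half-plane.

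It follows that all time derivatives of $w$ are bounded with values in $H^{-2}_{\rm loc}$. Since $w$ solves the Dirac equation in both variables modulo bounded smooth errors, all powers of the elliptic operator $H_{\bar x}'^2+H_{\bar x'}'^2$ applied to $w$ are bounded in the same sense. Here the second term acts by transposition. Elliptic regularity gives the $C^\infty$ bounds. In particular the vacuum is Hadamard on these cones, and \eqref{eq:U} holds.

H\"ormander's product agrees with \eqref{eq:star}. Indeed, the total time frequency in the variables $I$ vanishes on the wavefront set of $\st_I\otimes\st_{I^c}$, it is strictly negative on that of the product of two-point functions, and mollification in time converges in the corresponding H\"ormander topology. So (L1) shows that for $R=0$ we have a bulk prescription.

Finally, near a fixed point of $M^\circ$ we have $V_R=V$ for small $R$. There the kernels $w$ converge weakly by \eqref{eq:strong} and are bounded in $C^\infty$, so they converge in $C^\infty$. The last assertion follows from (L2).
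\end{proof}

\end{document}
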